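\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\Ab}{{\mathbf A}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{{\rm Re\,}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the minimal control time for the heat equation in a magnetic bottle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the null-controllability of $\pa_tu+(D-\Ab)^2u=1_\omega f$ in the whole space when the magnetic field is unbounded. For analytic, slowly varying fields in the plane which tend to $+\infty$ (for instance all polynomials with positive definite leading form), we prove that:
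\begin{itemize}
\item every thick set $\omega$ controls the equation in large time;
\item control in small time is impossible if $\omega$ has holes of a fixed size near infinity;
\item under a density condition on $\omega$, the minimal time does not depend on the field and equals
$$T^*(\omega)=\limsup_{|x|\to+\infty}w_\omega(x)\,,$$
where $-\Delta w_\omega=1$ outside $\omega$ and $w_\omega=0$ on $\omega$.
\end{itemize}
We also treat electric potentials and fields of type $(1,1)$ in $\C^n$, for which $w_\omega$ is replaced by a plurisubharmonic envelope. Earlier results concern constant fields or bounded magnetic potentials.
\end{abstract}

\section{Introduction}
Let $P=(D-\Ab)^2+V$, with $D=-i\nabla$, be a semibounded Schr\"odinger operator in $L^2(\R^d)$, and let $\omega\subset\R^d$ be measurable. The equation $\pa_tu+Pu=1_\omega f$ is null-controllable in time $T$ if every initial state in $L^2$ can be brought to $0$ at time $T$ by some $f\in L^2((0,T)\times\R^d)$. By duality, this holds if and only if there is $C$ such that
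\begin{equation}\label{obs}
\|e^{-TP}u_0\|^2\leq C\int_0^T\|e^{-tP}u_0\|^2_{L^2(\omega)}\,dt\,,\quad\forall u_0\in L^2(\R^d)\,.
\end{equation}
We denote by $T^*(\omega)\in[0,+\infty]$ the infimum of these times. We are interested in unbounded magnetic fields $B$, and in particular in the magnetic bottles of Avron--Herbst--Simon \cite{AHS}, where $B(x)\to+\infty$. We ask:
\begin{itemize}
\item for which sets $T^*(\omega)$ is finite;
\item for which sets it vanishes;
\item what its exact value is.
\end{itemize}
Two geometric notions will be used. We write $\BB(x,r)$ for the open ball.
\begin{definition}
A measurable set $\omega$ is $(\gamma,\ell)$-thick, where $\gamma,\ell>0$, if
\begin{equation}\label{dens}
|\omega\cap\BB(x,r)|\geq\gamma\,|\BB(x,r)|
\end{equation}
for $r=\ell$ and all $x\in\R^d$. It is regular if it is closed and if, for some $\gamma>0$, \eqref{dens} holds for all $x\in\omega$ and $0<r\leq1$.
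\end{definition}
A regular set is thick exactly when $\dist(\cdot,\omega)$ is bounded.

Without magnetic field much is known. For $P=-\Delta$, M.~Egidi and I.~Veseli\'c (2018) \cite{EV} and Wang--Wang--Zhang--Zhang (2019) \cite{WWZZ} showed that $T^*=0$ for thick sets and $T^*=+\infty$ for all others. Thick sets still give $T^*=0$ for the confining potentials $|x|^{2k}$, see \cite{BJP,AS}.

The magnetic case is more recent. Bounded potentials $\Ab$ can be treated as perturbations in Carleman estimates (see the discussion in \cite{OzT}), but this excludes even a nonzero constant field. P.~Pfeiffer and M.~T\"aufer (2023) \cite{PT} proved that $T^*=0$ for thick sets and constant fields in the plane. S.~\"Ozcan and M.~T\"aufer (2026) \cite{OzT} extended this to constant fields in any dimension. Both papers rest on magnetic Bernstein inequalities, whose proof uses that the commutators of the magnetic derivatives are constants. They yield a spectral inequality at energy $E$ with constant $\exp C(1+\ell\sqrt E+\ell^2|B|)$. When the field is unbounded, states of energy $E$ reach the region where $|B|$ is of order $E$, and an exponent linear in $E$ is not enough for the Lebeau--Robbiano method. To our knowledge the three questions above were open for every magnetic bottle.

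We answer them for analytic, slowly varying fields. Let $\omega\subset\R^2$ be regular. Let $w_L$ be the continuous function which solves $-\Delta w_L=1$ in $\BB(0,L)\setminus\omega$ and vanishes elsewhere; it exists by Wiener's criterion. The increasing limit $w_\omega=\lim_{L\to\infty}w_L$ is the torsion function of $\R^2\setminus\omega$. For $V=0$ and $B\to+\infty$ we prove
\begin{equation}\label{formula}
T^*(\omega)=\limsup_{|x|\to+\infty}w_\omega(x)\,.
\end{equation}
For example, let $B=|x|^2$. If the complement of $\omega$ is a periodic array of separated discs of radius $r$, then $T^*=r^2/4$. If it is a strip of width $2r$, then $T^*=r^2/2$. The general result, valid in every even dimension, is Theorem \ref{main}.

Positive minimal times are known for degenerate equations of Grushin or Heisenberg type since the works of Beauchard--Cannarsa--Guglielmi (2014) \cite{BCG} and Beauchard--Cannarsa (2017) \cite{BC}. Exact values were found by Beauchard--Dard\'e--Ervedoza \cite{BDE}, who compare an observation cost with a dissipation rate, and by Duprez--Koenig \cite{DK}, whose obstruction uses holomorphic functions. See \cite{BHT,HWY} for recent work. We use both ideas. In \cite{BCG,BC,BDE,DK}, however, the large parameter is a Fourier variable and commutes with the operator. Here it is the function $B(x)$, and we have to propagate weights $e^\psi$ whose gradient $|\nabla\psi|$ may be as large as $B$. Agmon's method only allows $|\nabla\psi|\lesssim\sqrt B$. We cross this threshold by means of analyticity, whose role in magnetic decay estimates was pointed out by L.~Erd\H os (1996) \cite{Er}.

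The torsion function also governs the lowest eigenvalue of the Dirichlet Pauli operator, see Helffer--Persson Sundqvist \cite{HP}. Its substitute in $\C^n$ is a version of the weighted extremal function of pluripotential theory, see \cite{BBW} and the references there.

\section{Commutator approach}\label{s2}
This section contains the weighted estimate which is used in both the upper and the lower bound. We weight iterated commutators by powers of a slowly varying radius and absorb the errors thanks to a free parameter. With finitely many commutators, this technique gives the maximal estimates of Helffer--Nourrigat \cite{HN} (see also \cite{HM}). Here all orders are summed, and the radius may grow with time as in Foias--Temam \cite{FT}.

\subsection{The class of operators}
We identify $\R^{2n}$ with $\C^n$ by $z_j=x_{2j-1}+ix_{2j}$. Given smooth real functions $\phi$ and $V$, we take $A_{2j-1}=-\pa_{x_{2j}}\phi$ and $A_{2j}=\pa_{x_{2j-1}}\phi$. When $n=1$, every smooth magnetic potential has this form up to a gauge transformation: it suffices to solve $\Delta\phi=B$. Set
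$$a_j=2e^{-\phi}\,\pa_{\bar z_j}\,e^{\phi}\,,\qquad B_{jk}=4\,\pa_{\bar z_j}\pa_{z_k}\phi\,,\qquad\mu={\rm tr\,}B+V\,.$$
The matrix $B$ is Hermitian, and
\begin{equation}\label{alg}
[a_j,a_k]=0\,,\qquad[a_j,a_k^*]=2B_{jk}\,,\qquad P=\sum_{j=1}^na_j^*a_j+\mu\,.
\end{equation}
Adding a constant to $V$ does not change $T^*$. So, if $\mu$ is bounded below, we may suppose that $\mu\geq1$.

\begin{definition}\label{adm}
We say that $P$ is admissible if $\mu\geq1$ is unbounded and if there exist $\kappa\in(0,1]$, $C_0>0$ and a nondecreasing function $\varrho:[1,+\infty)\to(0,+\infty)$ tending to $+\infty$ such that
\begin{equation}\label{H1}
(\kappa\mu-C_0)\,{\rm Id}\leq B\leq C_0\,\mu\,{\rm Id}\,,
\end{equation}
\begin{equation}\label{H2}
|\pa_x^\alpha B|+|\pa_x^\alpha\mu|\leq\alpha!\;\mu\;\varrho(\mu)^{-|\alpha|}\,,\quad\forall\,|\alpha|\geq1\,.
\end{equation}
\end{definition}
With $V$ a large constant, examples for $n=1$ are the nonconstant polynomials $B$ with positive definite leading form, $B=\langle x\rangle^s$ with $s>0$, and $B=x_1^{2k}$. For any $n$ one can take $\phi=\langle z\rangle^s$ with $s>2$.

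From now on $P$ is admissible and is defined by the Friedrichs extension. The space $\mathcal D=\bigcap_kD(P^k)$ contains $C_0^\infty$. For $u_0\in\mathcal D$, the function $u(t)=e^{-tP}u_0$ stays in $\mathcal D$ and is smooth on $[0,+\infty)\times\C^n$.

Write $\delta_j=2\pa_{\bar z_j}$. Let $\beta_s$ be the larger of the Euclidean norms of the tensors $(\delta_{i_1}\cdots\delta_{i_s}B_{jk})$ and $(\delta_{i_1}\cdots\delta_{i_s}\mu)$. With $\rho(x)=c_n\varrho(\mu(x))$ and $c_n>0$ small, \eqref{H2} gives
\begin{equation}\label{beta}
\beta_s\leq s!\,\mu\,\rho^{-s}\,,\quad\forall s\geq1\,.
\end{equation}
We have $\inf\rho>0$, and $\rho\to+\infty$ as $\mu\to+\infty$. It follows that $\log\mu$ is Lipschitz, that for every $\eps>0$
\begin{equation}\label{grad}
|\nabla\mu|\leq\eps\mu+C_\eps\,,
\end{equation}
and that for every fixed $L$
\begin{equation}\label{slow}
\sup_{\BB(x,L)}\big(|B-B(x)|+|\mu-\mu(x)|\big)=o(\mu(x))\quad\mbox{as }\mu(x)\to+\infty\,.
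\end{equation}

\subsection{A weighted estimate beyond Agmon's condition}
For $u\in C^\infty$, let $a^ku$ be the tensor $(a_{i_1}\cdots a_{i_k}u)$ and $|a^ku|$ its Euclidean norm. For a number or a function $R\geq0$, we put pointwise
\begin{equation}
G_R[u]=\Big(\sum_{k\geq0}\frac{R^{2k}}{k!^2}\,|a^ku|^2\Big)^{\frac12}\,.
\end{equation}
This quantity increases with $R$, and $G_0[u]=|u|$. We fix $\sigma_0=\kappa/3$ and $C_1=\frac12(3+2C_0)^2$.

\begin{theorem}\label{weight}
Let $0<\sigma\leq\sigma_0$ and $\Lambda\geq1$. Let $R$ and $\psi$ be real, locally Lipschitz functions on $[0,T]\times\C^n$ such that, almost everywhere,
\begin{equation}\label{condR}
0\leq R\leq\min(\sigma\rho,\Lambda)\,,\qquad|\nabla R|\leq\tfrac18\,,\qquad\pa_tR\leq\Lambda\,,
\end{equation}
\begin{equation}\label{condpsi}
|\nabla\psi|\leq\sigma R\mu+\Lambda\,,\qquad\pa_t\psi\leq(1-3\sigma)\mu\,.
\end{equation}
If $u_0\in\mathcal D$ and $(1+e^{\psi(0)})\,G_{R(0)}[u_0]\in L^2$, then for $0\leq t\leq T$
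\begin{equation}\label{west}
\|e^{\psi(t)}G_{R(t)}[u(t)]\|\leq e^{C_1\Lambda^2t}\,\|e^{\psi(0)}G_{R(0)}[u_0]\|\,.
\end{equation}
\end{theorem}
The reason is that $a^ku$ solves a heat equation with an additional damping of order $k\mu$, whose source involves only the $a^ju$ with $j<k$.

\begin{lemma}\label{comm}
Let $B^{(l)}$ denote the action of $B$ on the $l$-th index of a tensor. Then
$$a^kPu=Pa^ku+2\sum_{l=1}^kB^{(l)}a^ku+f_k\,,\qquad|f_k|\leq k\sum_{s=1}^k\binom ks\beta_s\,|a^{k-s}u|\,.$$
\end{lemma}

\noindent{\bf Proof of Lemma \ref{comm}.}
Fix $(i_1,\dots,i_k)$. For $S\subset\{1,\dots,k\}$, let $a_S$, $\delta_S$ and ${\rm ad}_S$ be the products over $l\in S$ of the $a_{i_l}$, the $\delta_{i_l}$ and the $[a_{i_l},\cdot]$. For any differential operator $X$, Leibniz' rule reads
$$a_{i_1}\cdots a_{i_k}X=\sum_S({\rm ad}_SX)\,a_{S^c}\,.$$
By \eqref{alg}, if $l\in S$,
$${\rm ad}_SP=2\sum_j(\delta_{S\setminus\{l\}}B_{i_lj})\,a_j+\delta_S\mu\,.$$
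The terms containing $B$ with $|S|=1$ give $2\sum_lB^{(l)}a^ku$. By Cauchy--Schwarz, each term containing $B$ with $|S|=s+1\geq2$ is a tensor of norm at most $2\beta_s|a^{k-s}u|$. Each term containing $\mu$ with $|S|=s\geq1$ has norm at most $\beta_s|a^{k-s}u|$. Finally $2\binom k{s+1}+\binom ks\leq k\binom ks$ for $1\leq s\leq k$.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{weight}.}
We first reduce to compact supports. With $h=(L-|x|)_+$, the functions
$$\tilde\psi=\max(-h,\min(\psi,h))\,,\qquad\tilde R=\min\big(R,\tfrac18(L+8\Lambda-|x|)_+\big)$$
still satisfy \eqref{condR} and \eqref{condpsi}. Indeed $\tilde R=R$ on $\BB(0,L)$, $\tilde\psi=0$ outside this ball, and $|\nabla h|\leq\Lambda$. Once \eqref{west} is known for them, we let $L\to+\infty$, using Fatou's lemma on the left and dominated convergence on the right.

So let $R$ and $\psi$ be Lipschitz with compact support. Put $c_k=e^\psi R^k/k!$, $c_{-1}=0$, and
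$$g_k=c_k|a^ku|\,,\qquad d_k=c_{k-1}|a^ku|\,.$$
Then
\begin{equation}\label{rel}
Rd_k=kg_k\,,\qquad\nabla_{t,x}c_k=c_k\nabla_{t,x}\psi+c_{k-1}\nabla_{t,x}R\,.
\end{equation}
By \eqref{beta} and $R\leq\sigma\rho$, we also have $c_k|f_k|\leq k\mu\sum_{s=1}^k\sigma^sg_{k-s}$.

We take the scalar product of $\pa_ta^ku=-a^kPu$ with $c_k^2a^ku$ and integrate by parts in the term $\sum a_j^*a_j$. For $k\geq1$ the test function has compact support, and for $k=0$ it belongs to the form domain. Since $\sum_j|\delta_jc_k|^2=|\nabla c_k|^2$, Lemma \ref{comm} and \eqref{H1} give $\frac12\frac d{dt}\int g_k^2\,dx\leq\int I_k\,dx$, with
\begin{align*}
I_k={}&-d_{k+1}^2-3\sigma\mu g_k^2-2\kappa k\mu g_k^2+\Lambda d_kg_k+2C_0kg_k^2\\
&+\tfrac14d_kd_{k+1}+2|\nabla\psi|\,g_kd_{k+1}+k\mu g_k\sum_{s=1}^k\sigma^sg_{k-s}\,.
\end{align*}
We sum over $0\leq k\leq J$, where $J>8\Lambda\sup|\nabla\psi|$, and set
$$\mathsf G=\sum_{k\leq J}g_k^2\,,\qquad\mathsf N=\sum_{k\leq J}kg_k^2\,,\qquad\mathsf D=\sum_{k\leq J+1}d_k^2\,.$$
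The negative terms add up to $-\mathsf D-3\sigma\mu\mathsf G-2\kappa\mu\mathsf N$. The others are bounded pointwise as follows.
\begin{itemize}
\item Since $kg_k\leq\Lambda d_k$, we have $\sum(\Lambda d_kg_k+2C_0kg_k^2)\leq(1+2C_0)\Lambda\sqrt{\mathsf{DG}}$. Also $\frac14\sum d_kd_{k+1}\leq\frac14\mathsf D$.
\item By \eqref{condpsi} and \eqref{rel},
\begin{align*}
\sum_{k<J}2|\nabla\psi|g_kd_{k+1}&\leq2\sigma\mu\sum_{k<J}(k+1)g_kg_{k+1}+2\Lambda\sqrt{\mathsf{DG}}\\
&\leq\sigma\mu(2\mathsf N+\mathsf G)+2\Lambda\sqrt{\mathsf{DG}}\,.
\end{align*}
\item By the choice of $J$, $\;2|\nabla\psi|g_Jd_{J+1}=2|\nabla\psi|\frac RJd_Jd_{J+1}\leq\frac18\mathsf D$.
\item Since $2kg_kg_{k-s}\leq kg_k^2+(k-s)g_{k-s}^2+sg_{k-s}^2$ and $\sigma\leq\frac13$, the last terms contribute at most
$$\tfrac\mu2\sum_{s\geq1}\sigma^s(2\mathsf N+s\mathsf G)\leq2\sigma\mu(\mathsf N+\mathsf G)\,.$$
\end{itemize}
Altogether,
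$$\sum_{k\leq J}I_k\leq-\tfrac12\mathsf D+(3+2C_0)\Lambda\sqrt{\mathsf{DG}}+(4\sigma-2\kappa)\mu\mathsf N\leq C_1\Lambda^2\mathsf G\,.$$
We conclude by Gronwall's lemma and let $J\to+\infty$.\qed

\subsection{Dissipation and growth of the radius}
\begin{corollary}\label{diss}
If $0<\tau<T$, there exists $C$ such that $\|e^{-TP}v\|\leq C\|e^{-\tau\mu}v\|$ for all $v\in L^2$.
\end{corollary}
\begin{proof}
Choose $\sigma\leq\sigma_0$ with $\tau\leq(1-3\sigma)T$, and $r=\min(1,\sigma\inf\rho)$. By \eqref{grad}, Theorem \ref{weight} applies to $R=rt/T$ and $\psi=\tau\mu t/T$ when $\Lambda$ is large. Hence $e^{\tau\mu}e^{-TP}$ is bounded. It remains to write $\langle e^{-TP}v,f\rangle=\langle e^{-\tau\mu}v,e^{\tau\mu}e^{-TP}f\rangle$.
\end{proof}

For the rest of the paper we fix
$$r_1=\min(1,\sigma_0\inf\rho)\,,\qquad r_0=r_1/(8n)\,.$$

\begin{corollary}\label{grow}
Let $\tau>0$ and $L\geq1$. There exist a function $R_L\geq r_1$, equal to $L$ wherever $\mu$ is large enough, and a constant $C$ such that, for $u_0\in\mathcal D$ and $0<s<t\leq1$,
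\begin{equation}\label{grow1}
\|G_{r_0}[u(s)]\|\leq e^{C/s}\|u_0\|\,,
\end{equation}
\begin{equation}\label{grow2}
\|e^{-\tau\mu}G_{R_L}[u(t)]\|\leq e^{C/(t-s)}\,\|e^{-\tau\mu}G_{r_0}[u(s)]\|\,.
\end{equation}
\end{corollary}
\begin{proof}
We use Theorem \ref{weight} with $\sigma=\sigma_0$. For \eqref{grow1} we take $\psi=0$ and $\Lambda=1/s$, and let $R$ increase linearly from $0$ to $r_0$.

Next choose $M>\inf\mu$ such that $\sigma_0\rho\geq L$ on $\{\mu>M\}$, and put
$$R_L(x)=\min\big(L,\;r_1+\tfrac18\dist(x,\{\mu\leq M\})\big)\,.$$
Then $R_L\leq\sigma_0\rho$. Since $\log\mu$ is Lipschitz, $R_L=L$ where $\mu$ is large. On $[s,t]$ we take $\psi=-\tau\mu$ and let $R$ increase linearly from $r_0$ to $R_L$. By \eqref{grad}, the conditions \eqref{condR} and \eqref{condpsi} hold with $\Lambda=C'/(t-s)$. The integrability condition follows from \eqref{grow1}.
\end{proof}

\section{Plurisubharmonic approach}\label{s3}
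\subsection{Classical results}
We write psh for plurisubharmonic. The following four facts will be used.

\smallskip\noindent
(F1) {\it Compactness and Hartogs' lemma} (\cite{Ho}, Theorem 4.1.9). Let $v_j$ be psh functions on open sets exhausting $\C^N$. Suppose that they are locally uniformly bounded above and do not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{loc}$ to a psh function $v\not\equiv-\infty$. Along it, $\limsup_j\sup_K(v_j-f)\leq\sup_K(v-f)$ for $K$ compact and $f$ continuous.

\smallskip\noindent
(F2) {\it The $\pa\bar\pa$-lemma.} If $f$ is smooth and real on $\C^n$, there is a holomorphic $h$ on $\BB(0,L)$ such that $|f-\Re h|\leq C_L\sup_{\BB(0,2L)}|\pa\bar\pa f|$ on $\BB(0,L)$. This follows from Poincar\'e's homotopy formula, the $L^2$ solution of $\bar\pa$ in a ball and interior estimates.

\smallskip\noindent
(F3) {\it The Ohsawa--Takegoshi theorem} \cite{OT}. If $v$ is psh on $\BB(0,L)$ and $v(0)>-\infty$, there is a holomorphic $f$ on this ball with $f(0)=e^{v(0)}$ and $\int|f|^2e^{-2v}\leq C_L$, where $C_L$ does not depend on $v$.

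\smallskip\noindent
(F4) {\it Propagation of smallness} (\cite{Ve,AE}, combined with the two-constants theorem). Let $\mathcal O\subset\C^{2n}$ be open and connected, $K\subset\mathcal O$ compact and $\nu>0$. There exist $C$ and $\theta\in(0,1)$ such that
$$\sup_K|F|\leq C\,\|F(z,\bar z)\|_{L^2(S)}^{\theta}\,\sup_{\mathcal O}|F|^{1-\theta}$$
for every bounded holomorphic $F$ on $\mathcal O$ and every measurable $S\subset\C^n$ with $|S|\geq\nu$ and $\{(z,\bar z):z\in S\}\subset K$. Here $\{(z,\bar z)\}$ is the image of $\R^{2n}$ under a complex linear isomorphism of $\C^{2n}$.

\smallskip
We introduce the normalized Levi form
\begin{equation}
q_x(\xi)=\frac1{4\mu(x)}\sum_{j,k}B_{jk}(x)\,\bar\xi_j\,\xi_k\,.
\end{equation}
By (F2) and \eqref{slow}, for fixed $L$ there are holomorphic functions $h_x$ on $\BB(0,L)$ such that
\begin{equation}\label{gauge}
\sup_{|z|<L}|\phi(x+z)-\Re h_x(z)-\mu(x)q_x(z)|=o(\mu(x))\quad\mbox{as }\mu(x)\to+\infty\,.
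\end{equation}

\subsection{The extremal function}
\begin{definition}
Let $E\subset\C^n$ and let $q$ be a positive Hermitian form. We denote by $\mathcal P(E,q)$ the set of functions $p$ on $\C^n$ which are bounded above, are $\leq0$ on $E$, and for which $p+q$ is psh. We set
$$W_{E,q}(x)=\sup\{p(x):p\in\mathcal P(E,q)\}\,,\qquad\tau(\omega)=\limsup_{\mu(x)\to+\infty}W_{\omega,q_x}(x)\,.$$
\end{definition}
Since $q(z)-q(z-y)$ is pluriharmonic in $z$, we have $W_{E,q}(y)=W_{E-y,q}(0)$.

We say that sets $\omega_j$ converge to a closed, possibly empty, set $E$ if two conditions hold: each point of $E$ is a limit of points $y_j\in\omega_j$, and each compact set disjoint from $E$ is disjoint from $\omega_j$ for large $j$. This is Kuratowski convergence, for which every sequence has a convergent subsequence. We call $(E,q)$ a {\it limit pair} along $(x_j)$ if
$$\mu_j:=\mu(x_j)\to+\infty\,,\qquad\omega_j:=\omega-x_j\to E\,,\qquad q_{x_j}\to q\,.$$
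By \eqref{H1}, every sequence with $\mu(x_j)\to+\infty$ has a subsequence with a limit pair, and
\begin{equation}\label{qb}
\tfrac\kappa4|\xi|^2\leq q(\xi)\leq\tfrac{C_0}4|\xi|^2\,.
\end{equation}
If $\omega$ is regular, there is $\gamma'>0$ such that, for $y\in E$, $0<r\leq1$ and $j$ large,
\begin{equation}\label{densj}
|\omega_j\cap\BB(y,r)|\geq\gamma'\,|\BB(y,r)|\,.
\end{equation}
Indeed $\BB(y,r)$ contains $\BB(y_j,r/2)$.

\begin{lemma}\label{cont}
Let $\omega$ be thick and regular. Then $W_{E,q}\leq\tau(\omega)<+\infty$ on $\C^n$ for every limit pair, and $W_{E,q}(0)=\tau(\omega)$ for some limit pair.
\end{lemma}
\begin{proof}
Let $\mu(x)$ be large and $p\in\mathcal P(\omega,q_x)$. We may replace $p$ by $\max(p,0)$. The sub-mean inequality for $p+q_x(\cdot-y)$ on $\BB(y,\ell)$ gives $p(y)\leq(1-\gamma)\sup p+C_0\ell^2$ for all $y$. Hence $\sup p\leq C_0\ell^2/\gamma$, and $\tau(\omega)$ is finite.

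If $(E,q)$ is a limit pair along $(x_j)$, then by \eqref{slow} $(E-y,q)$ is one along $(x_j+y)$. So it is enough to prove that $W_j:=W_{\omega_j,q_{x_j}}(0)$ tends to $W_{E,q}(0)$.

Let $p\in\mathcal P(E,q)$ and $0<\eps<1$, and put
\begin{equation}\label{peps}
p_\eps=(1-\eps)p-\tfrac\eps2q-\eps\,.
\end{equation}
Then $p_\eps+(1-\frac\eps2)q$ is psh, and $\{p_\eps\geq0\}$ is compact and disjoint from $E$. Thus $p_\eps\in\mathcal P(\omega_j,q_{x_j})$ for large $j$. This proves $\liminf W_j\geq W_{E,q}(0)$.

Conversely, pass to a subsequence realizing $\limsup W_j$, and take $0\leq p_j\in\mathcal P(\omega_j,q_{x_j})$ with $p_j(0)\geq W_j-1/j$. These functions are uniformly bounded. By (F1) we may assume that $p_j\to p$ in $L^1_{loc}$, where $p$ is bounded, $p+q$ is psh and $p(0)\geq\lim W_j$. Let $y\in E$. By \eqref{densj}, the mean of $p_j$ over $\BB(y,r)$ is at most $(1-\gamma')\sup_{\overline\BB(y,r)}p_j$. Hence
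$$p(y)\leq(1-\gamma')\sup_{\overline\BB(y,r)}p+C_0r^2\,.$$
Letting $r\to0$ and using upper semicontinuity, we get $p(y)\leq0$. So $p\in\mathcal P(E,q)$.
\end{proof}

\begin{lemma}\label{tors}
If $n=1$, $\omega$ is regular and $q(\xi)=b|\xi|^2/4$ with $b>0$, then $W_{\omega,q}=b\,w_\omega$.
\end{lemma}
\begin{proof}
We may take $b=1$. The continuous function $w_L+q$ is harmonic in $\BB(0,L)\setminus\omega$. At every other point it is equal to its subharmonic minorant $q$. It is therefore subharmonic, and $w_L\in\mathcal P(\omega,q)$.

Conversely, let $p\in\mathcal P(\omega,q)$ and $\tilde p=(1-\eps)p-\eps q$. Then $\Delta\tilde p\geq-1$, and for large $L$ we have $\tilde p\leq0$ outside $\BB(0,L)\setminus\omega$. The maximum principle gives $\tilde p\leq w_L\leq w_\omega$, and we let $\eps\to0$.
\end{proof}

\subsection{Holomorphic extension}
\begin{lemma}\label{ext}
Let $\Omega\subset\C^n$ be open, $R>0$ a constant, $u\in C^\infty(\Omega)$ and $G_R[u]\in L^2(\Omega)$. There is a holomorphic function $F$ on $\{(z,\zeta):z\in\Omega,\ |\zeta-\bar z|<R\}$ such that
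\begin{equation}\label{ext1}
F(z,\bar z)=e^{\phi(z)}u(z)\,,\qquad|F(z,\zeta)|\leq2e^{\phi(z)}G_R[u](z)\,,
\end{equation}
and, if $4nr<R$,
\begin{equation}\label{ext2}
G_r[u](z)\leq2e^{-\phi(z)}\sup_{|\zeta-\bar z|\leq4nr}|F(z,\zeta)|\,.
\end{equation}
\end{lemma}
\begin{proof}
With $U=e^\phi u$, consider
$$F(z,\zeta)=\sum_\alpha\frac{(\zeta-\bar z)^\alpha}{\alpha!}\,\pa_{\bar z}^\alpha U(z)\,.$$
The sum of the terms with $|\alpha|=k$ has modulus at most $e^\phi(R/2)^k|a^ku|/k!\leq2^{-k}e^\phi G_R[u]$. So the series, summed by degree, converges in $L^2_{loc}$. If we apply $\pa_{\bar z_j}$ to the sum over $|\alpha|\leq k$, it telescopes to
$$\sum_{|\alpha|=k}\frac{(\zeta-\bar z)^\alpha}{\alpha!}\,\pa_{\bar z}^\alpha\pa_{\bar z_j}U\,.$$
This is bounded by $(k+1)2^{-k}R^{-1}e^\phi G_R[u]$, which tends to $0$ in $L^2_{loc}$. Hence $F$ has a holomorphic representative. It satisfies $\pa_\zeta^\alpha F(z,\bar z)=\pa_{\bar z}^\alpha U(z)$ for almost every $z$, and so for every $z$ by continuity. This gives \eqref{ext1}.

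Cauchy's inequalities in the polydisc of radius $4\sqrt n\,r$ give $|a^ku|\leq k!\,(2r)^{-k}e^{-\phi}\sup|F|$, with the supremum taken as in \eqref{ext2}. This proves \eqref{ext2}.
\end{proof}

\section{Minimal time for the magnetic heat equation (unbounded fields)}\label{s4}
\subsection{Main statement}
\begin{theorem}\label{main}
Let $P$ be admissible and let $\omega\subset\C^n$ be measurable.
\begin{itemize}
\item[(i)] If $\omega$ is $(\gamma,\ell)$-thick, then $T^*(\omega)\leq C_*C_0\,\ell^2$, where $C_*$ depends only on $n$ and $\gamma$.
\item[(ii)] If $\omega$ is disjoint from balls $\BB(x_j,r)$ with $\mu(x_j)\to+\infty$, then $T^*(\omega)\geq\kappa r^2/4$.
\item[(iii)] If $\omega$ is thick and regular, then $T^*(\omega)=\tau(\omega)$.
\end{itemize}
\end{theorem}
For $n=1$, Lemma \ref{tors} turns (iii) into
\begin{equation}\label{withV}
T^*(\omega)=\limsup_{B(x)\to+\infty}\ \frac{B(x)}{B(x)+V(x)}\;w_\omega(x)\,.
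\end{equation}

\begin{corollary}\label{plane}
Let $P=(D-\Ab)^2$ in $\R^2$, with $\Ab$ smooth and $B={\rm curl\,}\Ab\to+\infty$ at infinity. Assume that $|\pa_x^\alpha B|\leq\alpha!\,(1+|B|)\,r(x)^{-|\alpha|}$ for $|\alpha|\geq1$, where $r$ is continuous, positive and tends to $+\infty$. Then \eqref{formula} holds for every regular set $\omega$. Moreover, for such a set:
\begin{itemize}
\item $T^*(\omega)<+\infty$ if and only if $\dist(\cdot,\omega)$ is bounded;
\item $T^*(\omega)=0$ if and only if $\dist(x,\omega)\to0$ as $|x|\to+\infty$.
\end{itemize}
\end{corollary}
\begin{proof}
After a change of gauge and the addition of a constant, $P$ is admissible. If $\omega$ is thick, \eqref{formula} is \eqref{withV}, and the value is finite. Otherwise the complement of $\omega$ contains discs of any radius $r$ arbitrarily far away. Then $T^*=+\infty$ by (ii), while $w_\omega\geq r^2/4$ at their centers.

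If $\dist(x,\omega)\to0$, every limit pair has $E=\C$, and $\tau(\omega)=0$ by Lemma \ref{cont}. If not, (ii) gives $T^*>0$.
\end{proof}

\subsection{Local interpolation inequalities}
In this subsection and the next, $\omega$ is $(\gamma,\ell)$-thick. For $0<\gamma'\leq1$, let $\theta(\gamma')$ be the exponent in (F4) for
\begin{equation}\label{OK}
\mathcal O=\BB(y,2r)\times\BB(\bar y,2r)\,,\quad K=\overline\BB(y,r)\times\overline\BB(\bar y,r)\,,\quad\nu=\gamma'|\BB(y,r)|\,.
\end{equation}
By translation and dilation, it can be taken independent of $y$ and $r$. We put $C_*=1/\theta(\gamma)$. We let $\tau_0$ denote either $C_*C_0\ell^2$ or, if $\omega$ is also regular, $\tau(\omega)$. Our goal is to prove $T^*(\omega)\leq\tau_0$.

We begin with the region where the field is bounded.

\begin{proposition}\label{weak}
For $L\geq\ell+2$ and $M\geq1$, there exist $C$ and $\theta\in(0,1)$ such that, if $\mu(x)\leq M$, $u\in C^\infty$ and $G_{r_1}[u]\in L^2(\BB(x,L))$,
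$$\sup_{\BB(x,1)}G_{r_0}[u]\leq C\,\|u\|_{L^2(\omega\cap\BB(x,L))}^\theta\,\|G_{r_1}[u]\|_{L^2(\BB(x,L))}^{1-\theta}\,.$$
\end{proposition}
\begin{proof}
Take $x$ as origin. The field is bounded on $\BB(0,2L)$, uniformly in $x$. So (F2) gives $h$ with $|\phi-\Re h|\leq C$ on $\BB(0,L)$. Let $F$ be given by Lemma \ref{ext}. By \eqref{ext1} and the mean value property in $z$ on balls of radius $r_0$, we have $|e^{-h}F|\leq C\|G_{r_1}[u]\|_{L^2(\BB(0,L))}$ on
$$\mathcal O=\{|z|<L-\tfrac12\,,\ |\zeta-\bar z|<6nr_0\}\,.$$
We apply (F4) to $e^{-h}F$ with $K=\{|z|\leq L-1,\ |\zeta-\bar z|\leq4nr_0\}$ and $S=\omega\cap\BB(0,\ell)$, and then use \eqref{ext2}.
\end{proof}

Where the field is strong, $F$ extends to a very large ball in $\zeta$. Liouville's theorem then leads to the sharp constant.

\begin{proposition}\label{strong}
For every $\tau>\tau_0$, there exist $L\geq\ell+2$ and $M$ such that, if $\mu(x)\geq M$, $u\in C^\infty$ and $G_L[u]\in L^2(\BB(x,L))$,
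\begin{equation}\label{loc}
\sup_{\BB(x,1)}G_{r_0}[u]^2\leq e^{\tau\mu(x)}\,\|u\|_{L^2(\omega\cap\BB(x,L))}\,\|G_L[u]\|_{L^2(\BB(x,L))}\,.
\end{equation}
\end{proposition}
\begin{proof}
Suppose the contrary. For each large integer $j$, \eqref{loc} with $L=j$ then fails for some $x_j$ and $u_j$, with $\mu_j=\mu(x_j)\geq j$ as large as we wish. By \eqref{gauge} we can arrange that, for some holomorphic $h_j$, the function
$$\phi_j(z)=\mu_j^{-1}\big(\phi(x_j+z)-\Re h_j(z)\big)$$
satisfies $|\phi_j-q_{x_j}|\leq1/j$ on $\BB(0,j)$. We pass to subsequences freely, and assume that there is a limit pair $(E,q)$ along $(x_j)$.

\smallskip\noindent{\it Step 1: the limit function.}
Normalize $\|G_j[u_j]\|_{L^2(\BB(x_j,j))}=1$. Let $F_j$ be the extension of $u_j$ given by Lemma \ref{ext}, translated by $(x_j,\bar x_j)$ and multiplied by $e^{-h_j(z)}$. It is holomorphic for $|z|<j$, $|\zeta-\bar z|<j$, and
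\begin{equation}\label{diag}
|F_j(z,\bar z)|=e^{\mu_j\phi_j(z)}\,|u_j(x_j+z)|\,.
\end{equation}
By \eqref{ext1} and the mean value property in $z$ on small balls,
\begin{equation}\label{up}
\log|F_j(z,\zeta)|\leq\mu_j\big(q(z)+o(1)\big)\quad\mbox{locally uniformly in }\C^{2n}\,.
\end{equation}
Put $X_j=\log\sup_{\BB(x_j,1)}G_{r_0}[u_j]$ and $K_0=\{|z|\leq1,\ |\zeta-\bar z|\leq4nr_0\}$. By \eqref{ext2},
\begin{equation}\label{low}
X_j\leq\log2+\sup_{K_0}\big(\log|F_j|-\mu_j\phi_j\big)\,.
\end{equation}
In particular $X_j\leq o(\mu_j)$. With $N_j=\max(\mu_j,-X_j)$, we may thus assume that
\begin{equation}\label{sX}
\mu_j/N_j\to s\geq0\,,\qquad X_j/N_j\to X\leq0\,,\qquad\max(s,-X)=1\,.
\end{equation}
By \eqref{up}, \eqref{low} and (F1), the functions $N_j^{-1}\log|F_j|$ converge in $L^1_{loc}$ to a psh function $\Phi\not\equiv-\infty$ on $\C^{2n}$, with $\Phi(z,\zeta)\leq sq(z)$. A psh function on $\C^n$ which is bounded above is constant, so $\Phi$ does not depend on $\zeta$. We write $\Phi=sq(z)+p(z)$, with $p\leq0$. Then \eqref{low} and (F1) give
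\begin{equation}\label{Xp}
X\leq\sup p\,.
\end{equation}
The failure of \eqref{loc} gives
\begin{equation}\label{Y}
\limsup_jN_j^{-1}\log\|u_j\|_{L^2(\omega\cap\BB(x_j,j))}\leq Y:=2X-\tau s\,.
\end{equation}

\smallskip\noindent{\it Step 2: use of the observation.}
We claim that if $y\in\C^n$ and $r,\gamma'>0$ satisfy \eqref{densj} for large $j$, then, with $\theta=\theta(\gamma')$,
\begin{equation}\label{star}
p(y)\leq\theta Y+(1-\theta)\sup_{\overline\BB(y,2r)}p+sC_0r^2\,.
\end{equation}
Write $q(z)-q(z-y)=\Re l(z)$, with $l$ holomorphic and affine. We apply (F4) to $\tilde F_j=e^{-\mu_jl(z)}F_j$, with the sets \eqref{OK} and $S=\omega_j\cap\BB(y,r)$. We take logarithms and divide by $N_j$.

The functions $N_j^{-1}\log|\tilde F_j|$ converge in $L^1_{loc}$ to the psh function $p(z)+sq(z-y)$. By \eqref{qb}, $0\leq q(z-y)\leq C_0r^2$ on $\mathcal O$. The three terms behave as follows.
\begin{itemize}
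\item The supremum over $K$ is at least the mean over a ball centered at $(y,\bar y)$. Its lower limit is therefore at least $p(y)$.
\item By (F1), the supremum over $\mathcal O$ has upper limit at most $\sup_{\overline\BB(y,2r)}p+sC_0r^2$.
\item By \eqref{diag} and \eqref{Y}, the term coming from $S$ has upper limit at most $Y+sC_0r^2$.
\end{itemize}
This proves \eqref{star}.

\smallskip\noindent{\it Step 3: conclusion.}
We show that
\begin{equation}\label{supp}
\sup p\leq Y+s\tau_0\,.
\end{equation}
By thickness, \eqref{star} holds with $r=\ell$ and $\gamma'=\gamma$ for all $y$. Taking the supremum over $y$ gives $\sup p\leq Y+sC_*C_0\ell^2$. This is \eqref{supp} for the first choice of $\tau_0$, and for both choices when $s=0$.

Suppose now that $\omega$ is regular and $s>0$. For $y\in E$ we may let $r\to0$ in \eqref{star}, with $\gamma'$ fixed. Upper semicontinuity gives $p(y)\leq Y$. Hence $(p-Y)/s\in\mathcal P(E,q)$, and \eqref{supp} follows from Lemma \ref{cont}.

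Finally, \eqref{Xp} and \eqref{supp} give $-X+s(\tau-\tau_0)\leq0$. Both terms are nonnegative, so $X=s=0$. This contradicts \eqref{sX}.
\end{proof}

\subsection{Proof of Theorem \ref{main}: upper bounds}
Let $\tau_0<\tau'<\tau<T$. We take $L$ and $M$ from Proposition \ref{strong} applied with $\tau'$, and $R_L$ from Corollary \ref{grow}. Let $\eps=(\tau-\tau')/(3\tau)$. We increase $M$ so that, if $\mu(x)\geq M$, then $R_L=L$ and $|\mu-\mu(x)|\leq\eps\mu(x)$ on $\BB(x,L)$.

For $u\in C^\infty$ with $e^{-\tau\mu}G_{R_L}[u]\in L^2$, set
$$\mathsf a_x=\|e^{-\tau\mu}G_{r_0}[u]\|_{L^2(\BB(x,1))}\,,\qquad\mathsf b_x=\|u\|_{L^2(\omega\cap\BB(x,L))}\,,$$
$$\mathsf c_x=\|e^{-\tau\mu}G_{R_L}[u]\|_{L^2(\BB(x,L))}\,.$$
If $\mu(x)\geq M$, \eqref{loc} gives $\mathsf a_x^2\leq C\mathsf b_x\mathsf c_x$, because $-2\tau(1-\eps)+\tau'+\tau(1+\eps)=0$. If $\mu(x)\leq M$, the weight is uniformly bounded above and below on $\BB(x,L)$, and Proposition \ref{weak} gives $\mathsf a_x\leq C\mathsf b_x^\theta\mathsf c_x^{1-\theta}$. Since $\mathsf a_x\leq\mathsf c_x$, the exponent of $\mathsf b_x$ may be decreased in either inequality. So the last inequality holds for all $x$ with a single $\theta\in(0,\frac12]$. Summing its square over a fine lattice and using H\"older's inequality, we get
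\begin{equation}\label{glob}
\|e^{-\tau\mu}G_{r_0}[u]\|\leq C\,\|u\|_{L^2(\omega)}^\theta\,\|e^{-\tau\mu}G_{R_L}[u]\|^{1-\theta}\,.
\end{equation}

Now let $u_0\in\mathcal D$ and $\mathcal N(t)=\|e^{-\tau\mu}G_{r_0}[u(t)]\|$. By \eqref{grow2} and \eqref{glob}, for $0<s<t\leq1$,
\begin{equation}\label{two}
\mathcal N(t)\leq e^{\frac C{t-s}}\mathcal N(s)\,,\qquad\mathcal N(t)\leq e^{\frac C{t-s}}\,\|u(t)\|_{L^2(\omega)}^\theta\,\mathcal N(s)^{1-\theta}\,.
\end{equation}
We iterate in time as in Miller \cite{Mi} and Phung--Wang \cite{PW}. Fix $0<\delta<\min(1,T-\tau)$, and put
$$t_k=\tfrac\delta2\big(1+(1-\tfrac\theta2)^k\big)\,,\qquad l_k=t_k-t_{k+1}\,,\qquad\mathcal I^2=\int_0^\delta\|u(t)\|^2_{L^2(\omega)}\,dt\,.$$
The middle third of $(t_{k+1},t_k)$ contains a time $t$ with $\|u(t)\|_{L^2(\omega)}^2\leq3\mathcal I^2/l_k$. We use the second inequality in \eqref{two} on $(t_{k+1},t)$ and the first one on $(t,t_k)$. This gives
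$$\mathcal N(t_k)\leq e^{C'/l_k}\,\mathcal I^\theta\,\mathcal N(t_{k+1})^{1-\theta}\,.$$
By induction,
$$\mathcal N(\delta)\leq\exp\Big(C'\sum_{k<J}\frac{(1-\theta)^k}{l_k}\Big)\;\mathcal I^{1-(1-\theta)^J}\,\mathcal N(t_J)^{(1-\theta)^J}\,.$$
The series converges, and $\mathcal N(t_J)$ is bounded by \eqref{grow1}, since $t_J\geq\delta/2$. Letting $J\to+\infty$, we obtain
$$\|e^{-\tau\mu}u(\delta)\|\leq\mathcal N(\delta)\leq e^{C''/\delta}\,\mathcal I\,.$$
As $T-\delta>\tau$, Corollary \ref{diss} gives $\|u(T)\|\leq C\,\mathcal I$. By density, \eqref{obs} holds for every $T>\tau_0$. This proves (i), and the inequality $T^*(\omega)\leq\tau(\omega)$ in (iii).

\subsection{End of the proof of Theorem \ref{main}}
The lower bounds follow from the next result.

\begin{proposition}\label{lower}
For any measurable $\omega$ and any limit pair $(E,q)$, we have $T^*(\omega)\geq W_{E,q}(0)$.
\end{proposition}
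Together with Lemma \ref{cont}, this completes (iii). In the situation of (ii), there is a limit pair with $E\cap\BB(0,r)=\emptyset$. By \eqref{qb}, $\frac\kappa4(r^2-|z|^2)$ belongs to $\mathcal P(E,q)$, which gives (ii).

\medskip
\noindent{\bf Proof of Proposition \ref{lower}.}
Let $0<T<W_{E,q}(0)$. By the construction \eqref{peps}, there are $\eps>0$ and a function $p$, bounded above, such that $p(0)>T$, $p+(1-\frac\eps2)q$ is psh, and $\{p\geq0\}$ is compact and disjoint from $E$. We choose, independently of $j$:
\begin{itemize}
\item $\chi\in C_0^\infty(\C^n\setminus E)$ with $\chi\geq\max(p,0)$;
\item a compactly supported Lipschitz function $R\geq0$ with $|\nabla R|\leq\frac18$ and $|\nabla\chi|\leq\sigma_0R/2$;
\item $L$ large and $\eta\in C_0^\infty(\BB(0,L);[0,1])$, equal to $1$ near $\supp\chi\cup\supp R\cup\overline\BB(0,1)$.
\end{itemize}
For each $j$ we take $x_j$ as origin, so that $\omega$ becomes $\omega_j$. The constants below do not depend on $j$. For large $j$, we have $\chi=0$ on $\omega_j$. By \eqref{slow}, we also have on $\BB(0,L)$ that $\mu\geq\mu_j/2$, $R\leq\sigma_0\rho$, and $\phi-(1-\frac\eps2)\mu_jq$ is psh. In particular $\phi+\mu_jp$ is psh on this ball.

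As in Demailly's approximation theorem \cite{De}, we use (F3) to find a holomorphic $f_j$ with
$$f_j(0)=e^{\phi(0)+\mu_jp(0)}\,,\qquad\int_{\BB(0,L)}|f_j|^2e^{-2\phi-2\mu_jp}\,dx\leq C\,.$$
We test \eqref{obs} on $v_j=\eta e^{-\phi}f_j\in C_0^\infty$. The functions $a_kv_j=(\delta_k\eta)e^{-\phi}f_j$ vanish near $\supp R$, and $p\leq0$ on their support. Hence
\begin{equation}\label{vj}
G_R[v_j]=|v_j|\,,\qquad\|e^{-\mu_j\chi}v_j\|\leq C\,,\qquad\sum_k\|a_kv_j\|^2\leq C\,.
\end{equation}
Theorem \ref{weight} applies with $\psi=-\mu_j\chi$, $\sigma=\sigma_0$ and $\Lambda=1+\sup R$. Since $\psi=0$ on $\omega_j$, it gives
\begin{equation}\label{small}
\|e^{-tP}v_j\|_{L^2(\omega_j)}\leq C\,,\quad\forall t\in[0,T]\,.
\end{equation}

On the other hand, let $h$ be given by \eqref{gauge}. The mean value property for $e^{-h}f_j$ on $\BB(0,r)$, with $r$ arbitrarily small, shows that
$$\|v_j\|\geq e^{\mu_j(p(0)-o(1))}\,.$$
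By \eqref{alg}, \eqref{slow} and \eqref{vj}, we then have $\langle Pv_j,v_j\rangle\leq(1+o(1))\mu_j\|v_j\|^2$. Jensen's inequality for the spectral measure of $v_j$ yields
$$\|e^{-TP}v_j\|\geq e^{-T\langle Pv_j,v_j\rangle/\|v_j\|^2}\,\|v_j\|\geq e^{\mu_j(p(0)-T-o(1))}\longrightarrow+\infty\,.$$
In view of \eqref{small}, inequality \eqref{obs} fails at time $T$.\qed

\begin{remark}
The slow variation assumption cannot be removed from Corollary \ref{plane}. Take the analytic bottle $B=x_1^2x_2^4+\langle x\rangle^{1/2}$ and $\omega=\{|x_2|\geq1\}$, so that $w_\omega\leq\frac12$.

For large $s$, we have $B=O(s^{2/3})$ on $\BB((s,0),s^{-1/3})$. This disc therefore supports a normalized $v\in C_0^\infty$ with $\langle Pv,v\rangle\leq Cs^{2/3}$. Jensen's inequality gives $\|e^{-TP}v\|\geq e^{-CTs^{2/3}}$.

The weight $\psi=\frac16\min(\frac s2,|x_1-s|+s|x_2|^3)$ satisfies $|\nabla\psi|^2\leq1+B$. It is at most $1$ on the disc and equals $s/12$ on $\omega$. Since $P\geq B$, Agmon's identity gives $\|e^\psi e^{-tP}v\|\leq e^{t+1}$, and thus $\|e^{-tP}v\|_{L^2(\omega)}\leq e^{t+1-s/12}$. Hence $T^*(\omega)=+\infty$.
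\end{remark}

\begin{remark}
We do not decide whether \eqref{obs} holds at $T=T^*(\omega)$. The proof uses both \eqref{H1} and the relations $[a_j,a_k]=0$. It does not cover odd dimensions, or planar fields which are unbounded with both signs.
\end{remark}

\end{document}
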